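\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\io}{\iota}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\calB}{\mathcal B}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}

\title[Products of Lindel\"of spaces and subtle cardinals]{Products of Lindel\"of spaces with points $G_\delta$ up to the first subtle cardinal}
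\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for every cardinal $\la$ below the first subtle cardinal of $L$, there are regular $T_1$ Lindel\"of spaces $X_0$ and $X_1$ with points $G_\delta$ whose product has extent at least $\la$. No assumption on cardinal arithmetic is used. Under $V=L$ the range of $\la$ is the best possible.
\end{abstract}
\maketitle

\section{Introduction}

Closed discrete subsets of a Lindel\"of space are countable, but the square of the Sorgenfrey line has one of size $2^\om$. The \emph{extent} $e(X)$ of a space $X$ is the supremum of the sizes of its closed discrete subsets. We study the following question.

\begin{question}
How large can $e(X_0\times X_1)$ be, if $X_0$ and $X_1$ are regular $T_1$ Lindel\"of spaces with points $G_\delta$?
\end{question}

Shelah \cite{Shelah} showed that the value $(2^\om)^+=\om_2$ is consistent, and Gorelic \cite{Gorelic} forced the value $2^{\om_1}$ with $2^{\om_1}$ large. Usuba \cite{U} obtained a value above $2^\om$ from CH together with either $\square(\om_2)$ or a Kurepa tree. All these spaces have size at most $2^{\om_1}$, whereas Arhangel'skii's upper bound is the first measurable cardinal (see \cite{Tall}). If points are not required to be $G_\delta$, the extent can consistently approach the first measurable (Usuba \cite{U3}).

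We remove CH and reach much larger extents.

\begin{thm}\label{main}
Suppose that $\square(\om_2)$ holds, or that $\om_2$ is not almost ineffable in $L$. Let $\la\ge\om_2$ be a cardinal such that no ordinal in $(\om_2,\la]$ is subtle in $L$. Then there are zero-dimensional $T_1$ Lindel\"of spaces $X_0,X_1$ with points $G_\delta$ such that $X_0\times X_1$ has a closed discrete subset of size $\la$.
\end{thm}

A \emph{list} is a sequence of sets $a_\ze\subseteq\ze$. It is \emph{coherent} on $A$ if $a_\ze=a_{\ze'}\cap\ze$ for all $\ze<\ze'$ in $A$. A regular uncountable $\ka$ is \emph{almost ineffable} if every list of length $\ka$ is coherent on an unbounded set. It is \emph{subtle} if for every such list, every club contains a coherent pair. Almost ineffable cardinals are weakly compact and subtle, and a subtle cardinal is an inaccessible limit of weakly compact cardinals (see \cite{B}). The principle $\square(\om_2)$ provides clubs $C_\al\subseteq\al$, for limit $\al<\om_2$, such that $C_\al\cap\be=C_\be$ at all limit points $\be$ of $C_\al$, while no club of $\om_2$ has this property.

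Under CH and $\square(\om_2)$, the case $\la=\om_2$ is the square case of Usuba's theorem. If $L$ has no subtle cardinal, Theorem \ref{main} gives arbitrarily large extents. In $L$ it is sharp, by a short argument given in Section \ref{upper}.

\begin{cor}\label{exact}
Suppose $V=L$, and let $\la$ be a cardinal. There are regular $T_1$ Lindel\"of spaces $X_0,X_1$ with points $G_\delta$ and $e(X_0\times X_1)\ge\la$ if and only if no cardinal $\le\la$ is subtle.
\end{cor}

Usuba deduced that, under CH, the bound $2^\om$ makes $\om_2$ weakly compact in $L$. Taking $\la=(2^\om)^+$ gives more.

\begin{cor}
Suppose $e(X_0\times X_1)\le2^\om$ whenever $X_0,X_1$ are regular $T_1$ Lindel\"of spaces with points $G_\delta$. Then some ordinal in $[\om_2,(2^\om)^+]$ is subtle in $L$. If CH also holds, then $\om_2$ is almost ineffable in $L$.
\end{cor}

We do not determine the exact consistency strength of this bound, and our theorem does not include the Kurepa tree case of \cite{U}.

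Here is an outline. The spaces consist of ultrafilters on an algebra of subsets of $\la$, and have only the principal ones in common. The algebra comes from \emph{charts}, which attach finite data to each ordinal. A point is $G_\delta$ because its data in some chart become infinite, while the data of lower points stay finite. Charts of different levels must fit together, and we obtain this from a Silver machine. Resolving points of large character follows Dow \cite{Dow} and Usuba \cite{U2}, and the points with infinite data play the role of the vanishing branches in \cite{U}.

\section{Walking along ladders}

This section adapts Todor\v cevi\'c's walks \cite{T} to ladders with repetitions. Let $S$ be a set of ordinals containing $0$. Its members are called \emph{nodes}; intervals, successors, limits and cofinalities of nodes are computed in $S$. A \emph{ladder system} on $S$ gives each node $\eta$ a nondecreasing sequence $c_\eta=\seq{c_\eta(j)\mid j<\tau_\eta}$ of smaller nodes. The ladder $c_0$ is empty, the ladder of a successor has the predecessor as its only entry, and the ladder of a limit $\eta$ is cofinal in $[0,\eta)$. We also require:
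\begin{itemize}
\item[$(*)$] if $i<\tau_\eta$ is a limit and $c_\eta(j)<c_\eta(i)$ for all $j<i$, then the ladder of $c_\eta(i)$ is $c_\eta\restriction i$.
\end{itemize}
A \emph{thread} is a cofinal set of limit nodes whose ladders end-extend one another.

Let $u(\eta,\eta)$ be empty. For $\io<\eta$ let $u(\io,\eta)=\seq{j}^\frown u(\io,c_\eta(j))$, where $j$ is least with $c_\eta(j)\ge\io$. The map $u(\cdot,\eta)$ is strictly increasing for the Kleene--Brouwer order. Let $n_\eta(\io)$ be the length of $u(\io,\eta)$, and $w_\eta(\io)$ the least ordinal above all its entries. Define $e_\eta:[0,\eta]\to\mathbb Z$ as follows. If $\io$ is the successor of $\io'$, then $e_\eta(\io)=n_\eta(\io)-n_\eta(\io')$. Otherwise $e_\eta(\io)$ is $1$ if $u(\io,\eta)$ ends with a limit ordinal, and $0$ if not.

Two functions $U,U'$ from a well-ordered set to finite sequences are \emph{similar} if the domain splits into finitely many intervals, on each of which $U(\io)=v^\frown s(\io)$ and $U'(\io)=v'^\frown s(\io)$ with $v,v'$ fixed. It suffices that every nonempty initial segment with no maximum ends in such an interval: we can then remove intervals and single points from the top, and this process stops. We write $=^*$ for equality outside a finite set.

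\begin{prop}\label{walk}
\begin{enumerate}
\item Let $\de\le\eta$ with $\de$ a limit. Let $v$ be $u(\de,\eta)$, with the last entry deleted if it is a limit ordinal. Then $u(\io,\eta)=v^\frown u(\io,\de)$ for all large $\io<\de$.
\item If $\ga\le\eta$, then on $[0,\ga]$ the functions $u(\cdot,\ga)$ and $u(\cdot,\eta)$ are similar, and $e_\ga=^*e_\eta$.
\item If $S$ has uncountable cofinality and no thread, then no $f:S\to\mathbb Z$ satisfies $f\restriction[0,\eta]=^*e_\eta$ for all $\eta$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Use induction on $\eta$. Suppose $\de<\eta$, and let $j$ be the first entry of $u(\de,\eta)$. If $j$ is not a limit, then $u(\io,\eta)$ starts with $j$ for large $\io<\de$, and the induction hypothesis applies. If $j$ is a limit, then $(*)$ gives $c_\eta(j)=\de$ and $c_\de=c_\eta\restriction j$, so $u(\io,\eta)=u(\io,\de)$ for $\io<\de$.

(2) Similarity follows from (1). Hence $n_\eta-n_\ga$ is a step function with finitely many steps. By (1), its jump at $\de>0$, namely its value at $\de$ minus its eventual value below $\de$, is $e_\eta(\de)-e_\ga(\de)$.

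(3) Suppose $f$ exists. Pressing down along a club of $S$, we find $\de_0$ and a cofinal set $R$ of limit nodes $\de>\de_0$ such that $e_\de=f$ on $(\de_0,\de)$ and $n_\de(\de_0)$ is independent of $\de$. For $\de<\eta$ in $R$, the function $n_\eta-n_\de$ vanishes on $[\de_0,\de)$. So $v$ in (1) is empty, and $c_\eta$ extends $c_\de$. Thus $R$ is a thread.
\end{proof}

\section{Building spaces from charts}

Fix an uncountable cardinal $\la$. A \emph{level} is an ordinal $\le\la$ of uncountable cofinality. A \emph{chart system} on $\la$ declares each level \emph{primary} or \emph{secondary}, and provides the following objects.
\begin{itemize}
\item For secondary $\al$, a club $C_\al\subseteq\al$ of order type $<\al$. Each level $\be<\al$ which is a limit point of $C_\al$ is secondary, and $C_\be=C_\al\cap\be$.
\item For each level $\al$, a ladder system $S_\al$ with ladders of length $\le\al$, and a node $\nu(\al)\in S_\al$. We treat the sets $S_\al$ as disjoint.
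\item A \emph{chart} $d_\eta$ for $\eta=\nu(\al)$ and, if $\al$ is primary, for every $\eta\in S_\al$. It assigns to each $\xi<\al$ a function $d_\eta(\xi):[0,\eta]\to\mathbb Z$ with finite support.
\end{itemize}
These must satisfy two conditions.
\begin{itemize}
\item[(C1)] If $\al$ is primary, then $S_\al$ has uncountable cofinality and no thread. For $\eta\le\eta'$ in $S_\al$ and all large $\xi<\al$, we have $d_\eta(\xi)+e_\eta=d_{\eta'}(\xi)+e_{\eta'}$ on $[0,\eta]$.
\item[(C2)] Let $d_\eta$ be a chart of level $\al$, and $\be<\al$ a level. There are a possibly empty initial segment $J$ of $[0,\nu(\be)]$ and a strictly increasing $\pi:J\to[0,\eta]$ such that $u(\pi(\cdot),\eta)$ and $u(\cdot,\nu(\be))$ are similar on $J$, and
\[
d_\eta(\xi)-\pi_*\bigl(d_{\nu(\be)}(\xi)\restriction J\bigr)
\]
is the same for all large $\xi<\be$.
\end{itemize}
Here $\pi_*$ transports a function along $\pi$ and extends it by $0$.

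\begin{prop}\label{spaces}
If $\la$ carries a chart system, then there are zero-dimensional $T_1$ Lindel\"of spaces $X_0,X_1$ with points $G_\delta$ whose product has a closed discrete subset of size $\la$.
\end{prop}

The proof occupies this section. For a chart $d_\eta$, let $\io^\eta_0(\xi)<\io^\eta_1(\xi)<\cdots$ enumerate $\supp d_\eta(\xi)$. The \emph{$k$-th coordinates} of $d_\eta$ are the following countably many functions of $\xi$:
\begin{itemize}
\item for $m<\om$, the function with value $1+j$ if $j$ is the $m$-th entry of $u(\io_k^\eta(\xi),\eta)$, and value $0$ if there is no such entry;
\item the characteristic functions of ``$\io_k^\eta(\xi)$ exists'' and, for $m\in\mathbb Z$, of ``$d_\eta(\xi)(\io_k^\eta(\xi))=m$''.
\end{itemize}
For secondary $\al$ and $\xi<\al$, let $o_\al(\xi)=\otp(C_\al\cap\xi)$. The \emph{generators} are the coordinates and the $o_\al$, extended by $0$ to maps $\la\to\la$. Let $\calT$ be the set of their finite compositions, including the identity.

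For $T\subseteq\calT$, let $\calB_T$ be the algebra generated by the intervals of $\la$ and their preimages under members of $T$. Note that $\{\io_k^\eta\le\ga\}=\{\xi\mid\io_k^\eta(\xi)$ exists and is $\le\ga\}$ belongs to the algebra of the coordinates of $d_\eta$, because comparison with $u(\ga,\eta)$ involves finitely many entries.

Let $K$ be the Stone space of $\calB_\calT$. Each $t\in\calT$ acts continuously on $K$ by $t(x)=\{B\mid t^{-1}[B]\in x\}$. For a limit $\al\le\la$, a point $y\in K$ is \emph{at} $\al$ if $[\be,\al)\in y$ for all $\be<\al$, and \emph{below} $\al$ if $[0,\be)\in y$ for some $\be<\al$. Every nonprincipal point is at a unique $\al$. We call $y$ \emph{$\eta$-infinite} if it contains $\{\io_k^\eta\le\eta\}$ for all $k$, and \emph{$\eta$-finite} otherwise.

A function \emph{reduces to $T$ at $y$} if, on some set in $y\cap\calB_T$, it is constant or equal to a member of $T$. If a function reduces to $T$, and each member of $T$ reduces to $T'$, then it reduces to $T'$.

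\begin{claim}\label{reduce}
Let $y\in K$ be at the level $\be$.
\begin{enumerate}
\item Let $d_\eta$ be a chart of a level above $\be$. Its coordinates reduce at $y$ to those of $d_{\nu(\be)}$. If $y$ is $\nu(\be)$-finite, then it is $\eta$-finite.
\item Let $\be$ be primary and $\eta\le\eta'$ in $S_\be$. The coordinates of $d_\eta$ reduce at $y$ to those of $d_{\eta'}$. The point $y$ is $\eta$-infinite if and only if $\{\io_k^{\eta'}\le\eta\}\in y$ for all $k$. If this set is in $y$ for a given $k$, then the $k$-th coordinates of $d_{\eta'}$ reduce at $y$ to the coordinates of $d_\eta$.
\end{enumerate}
\end{claim}
\begin{proof}
In each case (C1) or (C2) gives an identity $D(\xi)=\pi_*(D'(\xi)\restriction J)+c$ for large $\xi<\be$, where $c$ has finite support and the corresponding walks are similar. For the last assertion, take $D(\xi)=d_{\eta'}(\xi)\restriction[0,\eta]$ and $D'=d_\eta$. The statements about finiteness follow at once.

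Fix $k$, and consider the first $k+1+|\supp c|$ points of $\supp D'(\xi)$. For each of them, let $y$ decide whether it exists, whether it lies in $J$, which interval of the similarity contains it, how its image compares with the points of $\supp c$, and whether its value cancels that of $c$. These finitely many questions belong to the algebra of the coordinates of $D'$. On the resulting set, the $k$-th point of $\supp D(\xi)$ is always missing, or is a fixed point with a fixed value, or is the image of the $l$-th point of $\supp D'(\xi)$ for a fixed $l$. In the last case the walk changes by a fixed replacement of prefixes, and the value changes by a constant.
\end{proof}

Call $y\in K$ \emph{sound} if it is principal, or it is at a level $\al$, is $\nu(\al)$-finite, and, when $\al$ is primary, is $\eta$-infinite for some $\eta\in S_\al$. In the primary case let $h(y)$ be the least such $\eta$. By Claim \ref{reduce}, $h(y)$ is a limit node above $\nu(\al)$, and $y$ is $\eta$-infinite exactly when $\eta\ge h(y)$. A sound point below a level is $\eta$-finite for every chart $d_\eta$ of that level.

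For sound $y$ we define a countable set $F(y)$ of generators. It is empty if $y$ is principal. It consists of $o_\al$ and the coordinates of $d_{\nu(\al)}$ if $y$ is at a secondary $\al$. It consists of the coordinates of $d_{h(y)}$ if $y$ is at a primary level. Claim \ref{reduce} and the coherence of the $C_\al$ give:
\begin{equation}\label{local}
\text{every generator reduces to $F(y)$ at $y$.}
\end{equation}

Say that $T\subseteq\calT$ \emph{determines} $x\in K$ if it contains the identity and $g\circ t$ reduces to $T$ at $x$ for all $t\in T$ and all generators $g$. By induction on compositions, every member of $\calT$ then reduces to $T$ at $x$. In particular $x\cap\calB_T$ generates $x$.

Let $X=\{x\in K\mid t(x)$ is sound for all $t\in\calT\}$. For $x\in X$, let $T_x$ be the least set which contains the identity and contains $g\circ t$ whenever $t\in T_x$ and $g\in F(t(x))$. It is countable, and it determines $x$ by \eqref{local}.

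\begin{claim}
Points of $X$ are $G_\delta$.
\end{claim}
\begin{proof}
For $y\in X$ we first find a $G_\delta$ set $G(y)\ni y$ in $X$ whose members contain the same intervals as $y$. Principal points are isolated. For $y$ at $\al$, use induction on $\al$. If $\al$ is primary, take the $h(y)$-infinite points of $X$; they contain $[0,\al)$ and are not below $\al$. If $\al$ is secondary, then $o_\al(y)$ is at $\otp(C_\al)<\al$, and we take the points $y'$ with $[0,\al)\in y'$ and $o_\al(y')\in G(o_\al(y))$.

Now if $t(x')\in G(t(x))$ for all $t\in T_x$, then $x$ and $x'$ agree on $\calB_{T_x}$, so $x'=x$.
\end{proof}

Next we define the two spaces. For each regular uncountable $\theta$, split $\{\xi<\theta\mid\cf\xi=\om\}$ into stationary sets $Z_0^\theta,Z_1^\theta$. For primary $\al$, fix an increasing continuous cofinal map from $\theta=\cf(S_\al)$ into $S_\al$. Color the nodes of cofinality $\om$ with $0$ and $1$ so that the image of $Z_i^\theta$ has color $i$. A sound point $y$ at a primary level has the color of $h(y)$, if that node is colored. Other points have no color.

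Let $X_i$ consist of those $x\in X$ such that, for every $t\in\calT$,
\begin{itemize}
\item $t(x)$ does not have color $1-i$;
\item if $t(x)$ is nonprincipal, then $s(t(x))$ is colored for some $s\in\calT$.
\end{itemize}
Then $X_0\cap X_1$ is the set of principal points. So the diagonal of $K^2$ meets $X_0\times X_1$ in a closed discrete set of size $\la$. It remains to show that $X_i$ is Lindel\"of.

Suppose $\calU$ is a cover of $X_i$ by basic clopen sets with no countable subcover. A \emph{condition} is a countably complete proper filter on $X_i$ containing the complement of each member of $\calU$. Conditions are extended by enlarging them, and ``a.e.'' refers to the condition at hand. A condition \emph{forces $B$ into $t$} if $B\in t(x)$ for a.e.\ $x$. It \emph{places $t$ at} a limit ordinal $\al$ if it forces $[\be,\al)$ into $t$ for all $\be<\al$. Then $\al$ is a level, since otherwise $t(x)$ would be at $\al$ a.e. Given $t\in\calT$, we can extend conditions as follows.

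(D1) \emph{Some extension forces a singleton into $t$ or places $t$ at a level.} Take the least $\al$ such that $\{x\mid[0,\al)\in t(x)\}$ is positive, and add this set.

(D2) \emph{If $t(x)$ is a.e.\ $\eta$-finite, then for some $n$ an extension forces $\{\xi\mid|\supp d_\eta(\xi)|\le n\}$ into $t$.} This follows from countable completeness. It applies to $\eta=\nu(\al)$ whenever $t$ is placed at $\al$.

(D3) \emph{If $t$ is placed at a primary $\al$, some extension puts $t$ in one of the following cases.}
\begin{itemize}
\item[(A)] For each $\eta\in S_\al$, $t(x)$ is a.e.\ $\eta$-finite.
\item[(B)] For some $\eta\in S_\al$ of cofinality $\om$, a.e.\ $t(x)$ is at $\al$ with $h(t(x))=\eta$.
\item[(C)] For some $\eta\in S_\al$ of uncountable cofinality and some $k$, $t(x)$ is a.e.\ $\eta$-infinite, and $\{\io_k^\eta>\ga\}$ is forced into $t$ for each $\ga<\eta$.
\end{itemize}
Indeed, if (A) fails, take the least $\eta$ such that $\{x\mid t(x)$ is $\eta$-infinite$\}$ is positive, and add this set. Then $\eta$ is a limit node, and we have (B) if its cofinality is $\om$. Otherwise, by Claim \ref{reduce}, for each $\ga<\eta$ there is $k$ such that $\{x\mid\{\io_k^\eta>\ga\}\in t(x)\}$ is positive. One $k$ works for cofinally many $\ga$. These sets decrease with $\ga$, so we can add them all.

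\begin{claim}\label{witness}
If a condition places $t$ at a level, then some extension puts $s\circ t$ in case (A) or (B), for some $s\in\calT$.
\end{claim}
\begin{proof}
Suppose not. We make two observations about any extension and any $t'=s\circ t$.

First, if $t'$ is placed at $\al$, then $t'(x)$ is a.e.\ at $\al$. Otherwise, extend so that $t'(x)$ is a.e.\ below $\al$. If $\al$ is secondary, the same situation holds for $o_\al\circ t'$ and $\otp(C_\al)<\al$. After finitely many such steps we reach a primary level, and we are in case (A).

Second, if $t'$ is in case (C) with $\eta$ and $k$, then $h(t'(x))=\eta$ a.e. Otherwise, extend so that $h(t'(x))<\eta$ a.e. Let $g$ be the coordinate which records the first entry of $u(\io_k^\eta(\xi),\eta)$. Then $g\circ t'$ is placed at $\tau_\eta$. But $g(t'(x))$ is a.e.\ below $\tau_\eta$, because $\{\io_k^\eta\le h(t'(x))\}\in t'(x)$. This contradicts the first observation.

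In particular $t(x)$ is a.e.\ nonprincipal. Since $x\in X_i$ and $T_{t(x)}$ determines $t(x)$, finitely many steps $y\mapsto g(y)$ with $g\in F(y)$ lead from $t(x)$ to a colored point. Choose an extension, $s$ and $n$, with $n$ least, such that a.e.\ $s(t(x))$ reaches a colored point in $n$ such steps. By (D1), (D3) and the observations, we can extend so that a.e.\ $s(t(x))$ is uncolored and $F(s(t(x)))$ is a fixed countable set. Thus $n>0$, and a further extension fixes the first step. This contradicts the choice of $n$.
\end{proof}

\begin{claim}\label{split}
Suppose a condition puts $t$ in case (A) at $\al$. Then cofinally many $\ga\in S_\al$ have the following property: for each $m\in\mathbb Z$, some extension forces into $t$ a set on which $d_\ga(\xi)(\ga)+e_\ga(\ga)\ne m$.
\end{claim}
\begin{proof}
Otherwise, for each $\ga$ above some $\ga_0$ the property fails for some $m=f(\ga)$. For a.e.\ $x$, the point $t(x)$ then contains a set on which $d_\ga(\xi)(\ga)+e_\ga(\ga)=f(\ga)$. Indeed, if this failed on a positive set, adding that set and applying (D2) would give an extension as in the claim. Put $f=e_{\ga_0}$ on $[0,\ga_0]$. By Proposition \ref{walk}, there are $\eta$ and a countably infinite set of $\ga\in(\ga_0,\eta]$ with $f(\ga)\ne e_\eta(\ga)$. By (C1), a.e.\ $t(x)$ contains, for each of these $\ga$, a set on which $d_\eta(\xi)(\ga)\ne0$. So $t(x)$ is a.e.\ $\eta$-infinite, contrary to (A).
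\end{proof}

Foreman and Magidor \cite{FM} proved that stationary sets of ordinals of cofinality $\om$, in distinct regular cardinals, are mutually stationary. So, for a large regular $\chi$, there is a countable $N\prec H(\chi)$ containing all the objects above such that $\sup(N\cap\theta)\in Z_i^\theta$ whenever $\theta=\cf(S_\al)$ for a primary $\al\in N$. For such $\al$, the least node $\de_\al$ above $N\cap S_\al$ has color $i$.

Let $T=\calT\cap N$. Choose an increasing $\om$-sequence of conditions in $N$ which meets every dense set in $N$. For each $t\in T$ which is put in case (A), at $\al$ say, insert the following step infinitely often. Choose $\ga\in N\cap S_\al$ as in Claim \ref{split}, above the nodes chosen before, and extend within $N$ as in that claim with $m=e_{\de_\al}(\ga)$.

Let $x^*\in K$ contain every set which one of these conditions forces into the identity. By (D1), every member of $x^*\cap\calB_T$ is so forced. Let $t\in T$, and suppose $y=t(x^*)$ is nonprincipal. Then $y$ is at a level $\al\in N$, and is $\nu(\al)$-finite by (D2). If $\al$ is secondary, $y$ is sound and $F(y)\subseteq T$. For primary $\al$ there are three cases.

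Case (A): By (D2), $y$ is $\ga$-finite for all $\ga\in N\cap S_\al$. By (C1), for each node $\ga$ chosen for $t$, the point $y$ contains a set on which $d_{\de_\al}(\xi)(\ga)\ne0$. So $y$ is sound, $h(y)=\de_\al$, and $y$ has color $i$. Moreover, for each $k$ there is $\ga\in N$ with $\{\io_k^{\de_\al}\le\ga\}\in y$. By Claim \ref{reduce}, the members of $F(y)$ reduce to $T$ at $y$.

Case (B): The node $\eta$ lies in $N$, and has color $i$ by the definition of $X_i$. The point $y$ is $\eta$-infinite, and is $\ga$-finite for the cofinally many $\ga<\eta$ in $N$. So $y$ is sound, $h(y)=\eta$, and $F(y)\subseteq T$.

Case (C): Again $\eta\in N$. By Claim \ref{reduce}, $y$ is sound and $h(y)=\eta$. So $y$ is uncolored and $F(y)\subseteq T$.

By \eqref{local}, it follows that $T$ determines $x^*$. Hence for each $s\in\calT$, the point $s(x^*)$ is principal or equals $t(x^*)$ for some $t\in T$. The three cases and Claim \ref{witness} now show that $x^*\in X_i$. Some member of $\calU$ contains $x^*$. Since $x^*\cap\calB_T$ generates $x^*$, this member belongs to one of our conditions, as does its complement. This contradiction proves Proposition \ref{spaces}.\qed

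\section{Building charts from a Silver machine}

\begin{prop}\label{charts}
Under the assumptions of Theorem \ref{main}, $\la$ carries a chart system.
\end{prop}

Theorem \ref{main} is the combination of Propositions \ref{spaces} and \ref{charts}. We turn to the proof of the latter. Let $\mu=\om_2$ if $\square(\om_2)$ holds, and $\mu=\om_1$ otherwise.

The primary levels are $\om_1$ and the levels $\ge\om_2$ which are regular in $L$. Jensen's global square \cite{J} gives, for each limit $\al$ which is singular in $L$, a club $C_\al$ of type $<\al$ such that every limit point $\be<\al$ of $C_\al$ is singular in $L$ and $C_\be=C_\al\cap\be$. We use these clubs. The remaining secondary levels lie in $(\om_1,\om_2)$, and for them we take any clubs of type $\om_1$.

First we treat the levels $\le\mu$. Give $S_{\om_1}=\om_1$ ladders of length $\om$ at limits. If $\mu=\om_2$, give $S_{\om_2}=\om_2$ the ladders which enumerate a $\square(\om_2)$-sequence. Neither system has a thread. In both, let $\nu=0$, and let $d_\eta(\xi)$ be $e_\xi-e_\eta$ on $[0,\min(\xi,\eta)]$ and $0$ elsewhere, except that in the second system $d_\eta(\xi)=0$ for $\xi<\om_1$. For a level $\be\in(\om_1,\mu)$, restrict the second system to $S_\be=\be+1$, with $\nu(\be)=\be$ and the chart $d_\be\restriction\be$. Then (C1) is immediate. For (C2), take $J=\emptyset$ if $\be=\om_1$. Otherwise take $J=[0,\min(\be,\eta)]$ and the identity map, and use Proposition \ref{walk}(2).

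Now assume $\la>\mu$. If $0^\sharp$ existed, every uncountable cardinal would be almost ineffable in $L$. So $0^\sharp$ does not exist. By Jensen's covering theorem (see \cite{D}), $(\al^+)^L$ has uncountable cofinality for all $\al\ge\om_2$.

The rest of the construction takes place in $L$. Only $\om_1$, $\om_2$, the notion of level, and Claim \ref{thread} refer to $V$.

\begin{claim}\label{list}
There is a list $\seq{a_\ze}$ on the limit ordinals in $(\mu,\la]$ which is not coherent on any unbounded subset of any primary $\al>\mu$.
\end{claim}
\begin{proof}
If $\mu=\om_1$, use below $\om_2$ a list showing that $\om_2$ is not almost ineffable. It then suffices to find, by induction on limit $\theta\le\la$, a list $\seq{a^\theta_\ze}$ on the limit ordinals in $(\om_2,\theta]$ with no coherent pair. This is a standard argument. There are a club $D\subseteq\theta$ and a list $\seq{b_\ze}$ on $D$ with no coherent pair. For regular $\theta$ this holds because $\theta$ is not subtle. For singular $\theta$, take $D$ of type $\cf\theta$ with $\min D>\cf\theta$, and $b_\ze=\{\otp(D\cap\ze)\}$. Let $a^\theta_\ze$ code the triple
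\[
(\{0\},\emptyset,\emptyset),\qquad(\{1\},b_\ze,\emptyset),\qquad\text{or}\qquad(\{2\},\{\sup(D\cap\ze)\},a_\ze^{\min(D\setminus\ze)}),
\]
according as $\ze=\theta$, $\ze\in D$, or neither. Here $(A_0,A_1,A_2)$ is coded by $\{3\cdot\xi+k\mid\xi\in A_k\}$.
\end{proof}

We use Silver's machine, see Chapter IX of Devlin \cite{D}. It is a structure $M$ on the ordinals, definable in $L$, with the usual order and countably many partial functions of finite arity. Let $M_\eta$ be its restriction to arguments and values below $\eta$, and $M_\eta[A]$ the closure of $A\cap\eta$ in $M_\eta$. The machine has these properties.
\begin{itemize}
\item[(M1)] If $Z$ is closed in $M_\eta$, the substructure on $Z$ is isomorphic to $M_{\otp Z}$.
\item[(M2)] For each $\eta$ there is a finite $q\subseteq\eta$ such that $M_{\eta+1}[A]\subseteq M_\eta[A\cup q]\cup\{\eta\}$ for all $A$.
\item[(M3)] If $\ga$ is a limit and $\be<\ga$ is definable in $L_\ga$ from a finite $q\subseteq\ga$, then $\be\in M_\eta[q\cup\{\ga\}]$ for some $\eta$.
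\end{itemize}
Collapsing $M_\eta[\ga+1]$ shows that, for infinite $\ga$, a single $\eta<|\ga|^+$ works for all instances of (M3).

Property (M1) also holds for $Z\in V$. A counterexample would exist, by $\Sigma^1_1$-absoluteness, after collapsing $\eta$ over $L$. Take a countable elementary submodel in $L$ which knows this. Its transitive collapse sends $M_\eta$ to some $M_{\bar\eta}$, and a generic extension of it inside $L$ contains a counterexample.

Consider the terms of $M$ with ordinal constants and variables $v_0,v_1,\dots$. Enumerate them as $\seq{t_j}$ so that, for each $\be$, those with constants below $\be$ form an initial segment. Let $\Lambda$ be the set of limit $\ze\in(\mu,\la]$ such that $\{t_j\mid j<\ze\}$ is exactly the set of terms with constants below $\ze$. Let $\Lambda'$ be the set of limit points of $\Lambda$. Then $\Lambda'\subseteq\Lambda$, and $\Lambda'$ contains every primary level above $\mu$. A level above $\mu$ outside $\Lambda'$ receives the zero chart, with $\nu=0$ in a one-point ladder system; this chart plays no part in the definitions below.

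For $\al\in\Lambda$, let
\[
S_\al=\{\eta\mid M_\eta[\al\cup p]=\eta\text{ for some finite }p\subseteq\eta\}.
\]
Let $p_\eta$ be the least such $p$, where $p<q$ means $\max(p\triangle q)\in q$. It is disjoint from $\al$. Terms are evaluated by assigning the elements of $p_\eta$, in increasing order, to the variables. A term is \emph{defined} in $M_\theta$ if all its subterms have values below $\theta$.

By (M2), $\eta\in S_\al$ if and only if $\eta+1\in S_\al$. Also $S_\al$ is a cofinal subset of $|\al|^+$. Indeed, for $0<\xi<|\al|^+$, a surjection $\al\to\xi$ is definable in some $L_\ga$ from an ordinal $\be$. By (M3), some $M_\eta[\al\cup\{\be,\ga\}]$ includes $\xi$, and its order type is in $S_\al$.

Let $\eta\in S_\al$, $p=p_\eta\subseteq\theta\le\eta$, and $\ze\le\al$ in $\Lambda$. Put
\[
m(\theta,\ze)=\otp M_\theta[\ze\cup p],\qquad\eta|\ze=m(\eta,\ze).
\]
By (M1), $m(\theta,\ze)\in S_\ze$. The collapse sends $p$ to the least parameter of this node, since the preimage of a smaller one would generate $p$ over $\al$. In particular $(\eta|\be)|\ze=\eta|\ze$ for $\ze\le\be\le\al$ in $\Lambda$.

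The ladders are a variant of Silver's construction of $\square$. Let $\eta\in S_\al$ be a limit ordinal. For $j\le\al$, let $V_j$ consist of $p_\eta$ and the values of all subterms of those $t_i$, $i<j$, which are defined in $M_\eta$. Let $\eta_j$ be the least ordinal including $V_j$. Let $\tau_\eta\le\al$ be least with $\eta_{\tau_\eta}=\eta$. It is a limit, since $V_0$ and each $V_{j+1}\setminus V_j$ are finite. Put $c_\eta(j)=m(\eta_j,\al)$ for $j<\tau_\eta$.

\begin{claim}\label{restrict}
This defines a ladder system on $S_\al$. Moreover:
\begin{enumerate}
\item If $\al\in\Lambda'$ and $\ga<\eta$ in $S_\al$, then $\ga|\ze<\eta|\ze$ and $(\ga+1)|\ze=(\ga|\ze)+1$ for all large $\ze\in\Lambda\cap\al$.
\item Let $\eta$ be a limit, $\ze\in\Lambda\cap\al$ and $i=\min(\ze,\tau_\eta)$. Suppose $\tau_\eta\le\ze$, or $c_\eta(j)|\ze<\eta|\ze$ for all $j<i$. Then $\eta|\ze$ is a limit node with ladder $\seq{c_\eta(j)|\ze\mid j<i}$.
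\end{enumerate}
\end{claim}
\begin{proof}
Clearly $c_\eta$ is nondecreasing and $c_\eta(j)\le\eta_j<\eta$. If $\ga<\eta$ is a node, then for some $j<\tau_\eta$ the set $M_{\eta_j}[\al\cup p_\eta]$ includes $\{\ga\}\cup p_\ga$, and hence $\ga+1$. So the ladder is cofinal.

Let $\ze\le\al$ be in $\Lambda$, and let $i\le\min(\ze,\tau_\eta)$ be a limit with $\eta_j<\eta_i$ for all $j<i$. Put $\ga=m(\eta_i,\ze)$. The set $V_i$ is cofinal in the limit ordinal $\eta_i$. For $j<i$, the term $t_j$ is defined in $M_\eta$ if and only if it is defined in $M_{\eta_i}$, if and only if it is defined in $M_\ga$. So the collapse carries each $V_j$, $j\le i$, to the corresponding set for $\ga$. Hence $\ga$ is a limit with ladder $\seq{m(\eta_j,\ze)\mid j<i}$. Taking $\ze=\al$ gives $(*)$. Taking $i=\min(\ze,\tau_\eta)$ gives (2), since then $m(\eta_i,\ze)=\eta|\ze$ and $m(\eta_j,\ze)=c_\eta(j)|\ze$.

For (1), if $\ze$ is large then $M_\eta[\ze\cup p_\eta]$ includes $\{\ga\}\cup p_\ga$, and hence $M_\ga[\ze\cup p_\ga]\cup\{\ga\}$. When $\eta=\ga+1$, (M2) gives the reverse inclusion for large $\ze$.
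\end{proof}

\begin{claim}\label{thread}
For primary $\al>\mu$, the system $S_\al$ has uncountable cofinality and no thread in $V$.
\end{claim}
\begin{proof}
The cofinality is that of $(\al^+)^L$. Suppose $R$ is a thread, which we may take above $\al$. For $\ga<\eta$ in $R$, we have $\ga=c_\eta(\tau_\ga)$ by $(*)$. The inverse collapse embeds $M_\ga$ into $M_\eta$, where functions are viewed as relations. These maps preserve the values of terms, so they commute. Their direct limit is well-ordered because the cofinality is uncountable. View it as a structure $M'$ on an ordinal $\theta$.

A countable set $Z$ closed in $M'$ is the image of a closed subset of some $M_\eta$. So the substructure of $M'$ on $Z$ is isomorphic to $M_{\otp Z}$. Every finite subset of $\theta$ lies in a countable set closed in both $M'$ and $M_\theta$. Thus (M1) gives $M'=M_\theta$. Now $M'$ is generated by $\al$ and the common image of the $p_\eta$, so $\theta\in S_\al$. But $\theta$ bounds $S_\al$, which has no maximum.
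\end{proof}

The next claim is the only place where the list is used. The choice of $\nu$ is modeled on Jensen's construction of Kurepa families at cardinals which are not ineffable (see \cite{D}).

\begin{claim}\label{nu}
There are $\nu(\ze)\in S_\ze$ and $r(\ze)\in\ze\times\ze$, for $\ze\in\Lambda$, such that for each primary $\al>\mu$, each $\eta\in S_\al$ and each pair $r$, the set $\{\ze\in\Lambda\cap\al\mid\eta|\ze=\nu(\ze),\ r(\ze)=r\}$ is bounded in $\al$.
\end{claim}
\begin{proof}
Choose $\be_\ze<\ga_\ze<|\ze|^+$ such that $\ze<\ga_\ze$, $L_{\ga_\ze}\prec L_{|\ze|^+}$, and $a_\ze$ is the $\be_\ze$-th set in the order of $L$. Take $\nu(\ze)\in S_\ze$ above $\ga_\ze$ and large enough for all instances of (M3) at $\ga_\ze$. Let $r(\ze)$ be a pair of indices of terms with values $\be_\ze,\ga_\ze$ in $M_{\nu(\ze)}$.

Suppose $\ze<\ze'$ belong to the set in the claim. Then $\nu(\ze')|\ze=\nu(\ze)$. The collapse of $Z=M_{\nu(\ze')}[\ze\cup p_{\nu(\ze')}]$ sends $\be_{\ze'},\ga_{\ze'}$ to $\be_\ze,\ga_\ze$. By (M3), $Z\cap\ga_{\ze'}$ is the set of ordinals of its own definable hull in $L_{\ga_{\ze'}}$. Condensation gives an elementary embedding $L_{\ga_\ze}\to L_{\ga_{\ze'}}$ which fixes the ordinals below $\ze$ and sends $a_\ze$ to $a_{\ze'}$. So $a_\ze=a_{\ze'}\cap\ze$, and Claim \ref{list} applies.
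\end{proof}

For $\ga\le\eta$ in $S_\al$, write $\ga\le_\ze\eta$ if
\[
\max(w_\ga(\io),\ze)=\max(w_\eta(\io),\ze)\quad\text{for all nodes }\io\le\ga.
\]
This relation increases with $\ze$. If $\ga\le\ga'\le_\ze\eta$, then $\ga\le_\ze\ga'$ is equivalent to $\ga\le_\ze\eta$. By Proposition \ref{walk}(2), at the nodes where $w_\ga$ and $w_\eta$ differ, their maximum takes finitely many values, all of them successors. So the least $\ze$ with $\ga\le_\ze\eta$ is below $\al$ and is not a limit.

Let $H_\eta(\ze)$ be the closure of $\{\eta\}$ under the steps $\ga\mapsto c_\ga(j)$ for $j<\min(\ze,\tau_\ga)$. Let $E_\eta$ be the set of $\ze\in\Lambda\cap\al$ such that:
\begin{itemize}
\item[(a)] $\ga\mapsto\ga|\ze$ is strictly increasing on $H_\eta(\ze)$;
\item[(b)] $(\ga+1)|\ze=(\ga|\ze)+1$ whenever $\ga+1\in H_\eta(\ze)$;
\item[(c)] there are no $\ga\in H_\eta(\ze)$ and $\ze'\in\Lambda\cap[\ze,\al)$ with $\ga|\ze'=\nu(\ze')$ and $r(\ze')\in\ze\times\ze$.
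\end{itemize}
These sets resemble the branches of a morass, with (c) keeping them below $\nu$.

\begin{claim}\label{good}
$E_\eta$ is closed in $\al$, and unbounded if $\al$ is primary. If $\ze\in E_\eta$ and $H=H_\eta(\ze)$, then:
\begin{enumerate}
\item $\ga\mapsto\ga|\ze$ is an isomorphism of $H$ onto $[0,\eta|\ze]$ which preserves $u$ and $e$, and $\eta|\ze<\nu(\ze)$.
\item For $\ga\in H$ we have $H_\ga(\ze)=H\cap[0,\ga]$ and $\ze\in E_\ga$.
\item $H=\{\ga\le\eta\mid w_\eta(\ga)\le\ze\}=\{\ga\mid\ga\le_\ze\eta\}$.
\item $E_\eta\cap\ze=E_{\eta|\ze}$.
\end{enumerate}
\end{claim}
\begin{proof}
By (a), (b) and Claim \ref{restrict}(2), the map carries $c_\ga\restriction\ze$ to the whole ladder of $\ga|\ze$, for each $\ga\in H$. Its image is therefore closed under walks, and is $[0,\eta|\ze]$. Walks between members of $H$ are the same as those between their images. By (c), the image omits $\nu(\ze)$. This proves (1), (2), and the first equality of (3).

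If $\ga\le_\ze\eta$ then $w_\eta(\ga)\le\ze$. Conversely, let $\ga\in H$ and $\io\le\ga$, and put $\io^*=\min(H\setminus\io)$. From any member of $H$ above $\io^*$, the first step toward $\io^*$ has index below $\ze$. The earlier ladder entries lie in $H$, and so they are below $\io$. Thus the walks from $\ga$ and from $\eta$ to $\io$ both reach $\io^*$ using indices below $\ze$. Hence $\ga\le_\ze\eta$.

For (4), let $\ze_0\in\Lambda\cap\ze$. The isomorphism maps $H_\eta(\ze_0)$ onto $H_{\eta|\ze}(\ze_0)$. It transfers (a), (b), and the instances of (c) with $\ze'<\ze$. The instances with $\ze'\ge\ze$ hold because $\ze\in E_\eta$.

Let $\be<\al$ be a limit point of $E_\eta$. Then $H_\eta(\be)=\bigcup_{\ze<\be}H_\eta(\ze)$. A failure of (c) at $\be$ is a failure at all large $\ze\in\Lambda\cap\be$. The same is true of (a) and (b), by Claim \ref{restrict}(1) applied in $S_\be$. So $\be\in E_\eta$.

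Finally, let $\al$ be primary, so regular in $L$. For $\xi<\al$ we have $|H_\eta(\xi)|<\al$. Choose $b(\xi)<\al$ above the thresholds of Claim \ref{restrict}(1) and the bounds of Claim \ref{nu}, for all nodes in $H_\eta(\xi)$ and pairs in $\xi\times\xi$. Every $\ze\in\Lambda\cap\al$ closed under $b$ lies in $E_\eta$.
\end{proof}

For $\ze\in\Lambda\cap\al$, let $I_\eta(\ze)=\{\ga\mid\ga\le_\ze\eta,\ \ze\in E_\ga\}$. If $\ga\in I_\eta(\ze)$, then $I_\eta(\ze)\cap[0,\ga]=H_\ga(\ze)$ by Claim \ref{good}. So $I_\eta(\ze)$ is an initial segment of $\{\ga\mid\ga\le_\ze\eta\}$, and $\ga\mapsto\ga|\ze$ maps it isomorphically onto an initial segment of $[0,\nu(\ze))$.

\begin{claim}\label{key}
As functions of $\ga\in I_\eta(\ze)$, the walks $u(\ga,\eta)$ and $u(\ga|\ze,\nu(\ze))$ are similar, and $e_\eta(\ga)=^*e_{\nu(\ze)}(\ga|\ze)$.
\end{claim}
\begin{proof}
Let $I$ be a nonempty initial segment of $I_\eta(\ze)$ with no maximum, and $\de\le\eta$ the least node above $I$. Write $u(\io,\eta)=v^\frown u(\io,\de)$ for large $\io<\de$. Since $w_\eta\le\ze$ on $I$, the entries of $v$ are below $\ze$, and $\tau_\de\le\ze$. So for large $j<\tau_\de$ we have $w_\eta(c_\de(j))\le\ze$. If $\ga\in I$ lies above such a $c_\de(j)$, then $w_\ga(c_\de(j))\le\ze$, and hence $c_\de(j)\in H_\ga(\ze)\subseteq I$.

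By Claim \ref{restrict}(2), $\de|\ze$ has the ladder $\seq{c_\de(j)|\ze\mid j<\tau_\de}$. It is therefore the least node above the image of $I$, and $\de|\ze\le\nu(\ze)$. For large $\ga\in I$, the walks $u(\ga,\de)$ and $u(\ga|\ze,\de|\ze)$ have the same first entry $j$, with $c_\de(j)\in I$. By Claim \ref{good}(1) they are equal. Proposition \ref{walk}(1) in $S_\ze$ now gives $v'$ such that, for large $\ga\in I$,
\[
u(\ga,\eta)=v^\frown u(\ga,\de),\qquad u(\ga|\ze,\nu(\ze))=v'^\frown u(\ga,\de).
\]
This proves similarity. As $u(\ga,\de)$ is nonempty, it also gives $e_\eta(\ga)=e_{\nu(\ze)}(\ga|\ze)$ for large $\ga\in I$. Since $I$ was arbitrary, this equality has only finitely many exceptions.
\end{proof}

Now we define the charts. Let $\al\in\Lambda'$, $\ga\le\eta$ in $S_\al$, and $\xi<\al$. Put $z(\ga,\xi)=\max(E_\ga\cap(\xi+1))$ if this set is nonempty. Call $\ga$ \emph{active} for $\eta$ at $\xi$ if $\ze=z(\ga,\xi)$ exists and $\ga\le_\ze\eta$. In that case let
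\[
d_\eta(\xi)(\ga)=e_{\nu(\ze)}(\ga|\ze)-e_\eta(\ga),
\]
and otherwise let $d_\eta(\xi)(\ga)=0$.

If $\ga<\ga'$ are active and $z(\ga,\xi)<\ze=z(\ga',\xi)$, then $\ga\le_\ze\ga'$. This gives $\ze\in E_\ga$, which is impossible. So $z(\cdot,\xi)$ is nonincreasing on the active nodes, and takes finitely many values there. The active nodes with value $\ze$ lie in $I_\eta(\ze)$. By Claim \ref{key}, $d_\eta(\xi)$ has finite support.

\begin{claim}
These charts satisfy (C1) and (C2).
\end{claim}
\begin{proof}
We consider two situations together.
\begin{itemize}
\item[(i)] $\be=\al$, $\eta\le\eta'$ in $S_\al$, $I=[0,\eta]$, and $\bar\ga=\ga$.
\item[(ii)] $\be\in\Lambda'\cap\al$, $\eta'=\nu(\be)$, $I=I_\eta(\be)$, and $\bar\ga=\ga|\be$.
\end{itemize}
For $\ga\in I$ we have $E_\ga\cap\be=E_{\bar\ga}$, and $\ga|\ze=\bar\ga|\ze$ for $\ze\in\Lambda\cap\be$. Also $\ga\le_\ze\eta$ for large $\ze<\be$, and $e_\eta(\ga)=^*e_{\eta'}(\bar\ga)$ on $I$.

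There is $\xi_0<\be$ such that
\[
\ga\le_\ze\eta\iff\bar\ga\le_\ze\eta'\qquad(\ga\in I,\ \xi_0\le\ze<\be).
\]
In (i), take $\xi_0$ with $\eta\le_{\xi_0}\eta'$. In (ii), take $\xi_0$ above the entries of the prefixes in Claim \ref{key}. Then for $\io\le\ga$ in $I$ we have $\max(w_\eta(\io),\xi_0)=\max(w_{\eta'}(\bar\io),\xi_0)$ and $w_\ga(\io)=w_{\bar\ga}(\bar\io)$. The nodes $\io\le\ga$ outside $I$ impose no constraint, because $w_\ga(\io)>\be$ and hence $w_\ga(\io)=w_\eta(\io)$.

Put $\Delta_\xi(\ga)=d_\eta(\xi)(\ga)-d_{\eta'}(\xi)(\bar\ga)$ for $\ga\in I$ and $\xi_0\le\xi<\be$. If $z(\ga,\xi)>\xi_0$, then $\Delta_\xi(\ga)$ is $0$ or $e_{\eta'}(\bar\ga)-e_\eta(\ga)$. Otherwise it is $\Delta_{\xi_0}(\ga)$. So all the $\Delta_\xi$ are supported in one finite set. For each $\ga$, the value $\Delta_\xi(\ga)$ is eventually constant. This is clear if $E_\ga\cap\be$ is bounded in $\be$, and otherwise the eventual value is $e_{\eta'}(\bar\ga)-e_\eta(\ga)$. Thus $\Delta_\xi$ is the same for all large $\xi<\be$. For primary $\al$ all the $E_\ga$ are unbounded, so (i) and Claim \ref{thread} give (C1).

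For (C2), if $\be\notin\Lambda'$ then $d_\eta$ is constant on a final segment of $\be$, and we take $J=\emptyset$. If $\be\in\Lambda'$, use (ii), with $\pi$ the inverse of $\ga\mapsto\bar\ga$. It remains to see that $d_\eta(\xi)$ is eventually constant outside $I$.

For $\xi<\be$, the support of $d_\eta(\xi)$ lies in $B=\{\ga\mid\ga\le_\be\eta\}$. If $\ga\in B\setminus I$, then $\be\notin E_\ga$, so $E_\ga\cap\be$ is bounded and $d_\eta(\xi)(\ga)$ is eventually constant. Suppose $B\ne I$, and let $b=\min(B\setminus I)$. Choose $\xi_1<\be$ above $E_b\cap\be$ with $b\le_{\xi_1}\eta$. Let $\ga\in B\setminus I$ be active at $\xi\in[\xi_1,\be)$. If $\ze=z(\ga,\xi)\ge\xi_1$, then $b\le_\ze\ga$ and so $\ze\in E_b$, a contradiction. Thus $z(\ga,\xi)=z(\ga,\xi_1)$. So outside $I$ the supports stay within the finite set $\supp d_\eta(\xi_1)$, as required.
\end{proof}

This completes the proof of Proposition \ref{charts}.\qed

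\section{Bounding the size}\label{upper}

The next proposition is needed only for the converse direction of Corollary \ref{exact}. It combines Arhangel'skii's closing-off argument with the definition of subtlety.

\begin{prop}
If $\ka$ is subtle and $X$ is a regular $T_1$ Lindel\"of space with points $G_\delta$, then $|X|<\ka$.
\end{prop}
\begin{proof}
Fix open neighborhoods $U_n(x)$ with $\bigcap_n\overline{U_n(x)}=\{x\}$. If $x\in\overline A$, then $\bigcap_n\overline{U_n(x)\cap A}=\{x\}$. Hence $|\overline A|\le2^{|A|}$ for infinite $A$.

Suppose $|X|\ge\ka$. Build a continuous strictly increasing chain $\seq{A_\al\mid\al<\ka}$ of subsets of $X$ of size $<\ka$ with $\overline{A_\al}\subseteq A_{\al+1}$, such that whenever countably many sets $U_n(x)$ with $x\in A_\al$ fail to cover $X$, they fail to cover $A_{\al+1}$. If $\cf\al>\om$, then $A_\al$ is not closed. Otherwise countably many such sets would cover $A_\al$ and miss a given point outside it, and their centers would lie in an earlier $A_\be$. Choose $x_\al\in\overline{A_\al}\setminus A_\al$. These points are distinct.

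Identify $\bigcup_\al A_\al$ with $\ka$, and consider the club of uncountable cardinals $\al$ with $A_\al=\al$. If $\cf\al>\om$, let $a_\al=\{\om\cdot\xi+n+1\mid n<\om,\ \xi\in U_n(x_\al)\cap\al\}$. If $\cf\al=\om$, let $a_\al$ be a cofinal set of type $\om$ containing $0$. Take a coherent pair $\al<\be$ in the club. Both must have uncountable cofinality, so $U_n(x_\al)\cap\al=U_n(x_\be)\cap\al$ for all $n$. Then $x_\al\in\bigcap_n\overline{U_n(x_\be)}=\{x_\be\}$, a contradiction.
\end{proof}

\end{document}
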